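# Annular electroconvection with strong shear: bounds on both ends of the hysteresis loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the voltage needed to drive convection in a suspended annular film whose inner edge rotates at angular frequency $\omega$. We treat the full nonlinear, nonlocal equations, with sufficiently thick electrodes and a Reynolds number below the energy stability limit of Couette flow. At strong shear, the voltage at which conduction becomes unstable and the lowest voltage that supports a traveling pattern of any amplitude both lie between constant multiples of $\omega^{1/2}$. Their ratio therefore remains bounded as the shear grows. Below a constant multiple of $\omega^{2/7}$, every disturbance decays exponentially, whatever its size or time dependence.

---

A pattern that appears with hysteresis has two thresholds. At the upper one the base state loses stability, and at the lower one the last finite-amplitude pattern disappears. Linear theory locates only the first. When a second control parameter delays the linear instability, it is thus an open matter whether patterns have been eliminated or have merely become harder to excite. Deciding this requires estimates that hold at every amplitude.

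In this Letter, we obtain such estimates for electroconvection in a sheared annular film. We show that both thresholds of the electric Rayleigh number grow in proportion to the rotation rate. We also show that strong shear makes the conduction state a global attractor at any fixed voltage.

Daya, Deyirmenjian, Morris and de Bruyn [1] found experimentally that shear raises the onset voltage and eventually makes the onset hysteretic. The governing equations were formulated, and the linear threshold computed numerically, in Ref. [2]. Further experiments measured the Landau coefficient [3]. Simulations later gave a supercritical primary bifurcation followed by strongly subcritical secondary ones [4], and rotating waves have been followed by numerical continuation [5]. Constantin, Elgindi, Ignatova and Vicol [6] proved global regularity for a nonrotating film between infinitely tall electrodes. We borrow their use of the Dirichlet half-Laplacian and its $L^p$ estimates. We know of no earlier proof that shear excludes finite-amplitude patterns in this system.

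The main difficulty is the critical layer, where a pattern moves with the fluid. At finite amplitude this layer contains closed streamlines [7], and perturbation theory fails. We control it by comparing the charge with a function of the stream function, an idea familiar from Prandtl–Batchelor theory and from bounds on effective diffusivity [8]. We combine this comparison with a multiplier estimate of the kind used for Couette flow [9]. Our global result is in the spirit of work on the suppression of blow-up by mixing [10].

The film occupies $\mathcal D=\{\eta<r<1\}$ in the plane $z=0$, with lengths in units of the outer radius $r_o$. The inner electrode is at voltage $V$. The outer electrode and any shield are grounded, and all conductors are axisymmetric. Let $\Lambda=(-\Delta)^{1/2}$ on $\mathcal D$ with Dirichlet conditions, and let $k_1\approx\pi/(1-\eta)$ be its lowest eigenvalue. We assume that the electrodes form the two cylindrical walls of an empty slot $\mathcal D\times(-h,h)$, with

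$$hk_1\ge1. \tag{1}$$

Their shape elsewhere is arbitrary. Condition (1) asks for a thickness of about $0.64$ gap widths, or $0.7$ mm for the gap of Ref. [1]. It replaces the zero-thickness idealization of Ref. [2].

Let $\sigma_s,\mu_s,\rho_s$ be the sheet conductivity, viscosity and density. We measure potential in units of $V$, surface charge in units of $2\epsilon_0V/r_o$, and time in units of $\tau_0=2\epsilon_0r_o/\sigma_s$. The velocity $v$, charge $Q$ and potential $\Psi$ obey [2]

$$
\begin{aligned}
P^{-1}(\partial_tv+v\cdot\nabla v)&=\Delta v-\nabla p-RQ\nabla\Psi,\qquad \nabla\cdot v=0,\\
\partial_tQ+v\cdot\nabla Q&=\Delta\Psi,\qquad \Psi=\Phi+KQ,
\end{aligned}\tag{2}
$$

with no slip at the edges. Here $\Phi$ is the potential when the film is uncharged. The function $KQ$ is the value at $z=0$ of the solution of $-\Delta_3\chi=2Q\delta(z)$ that vanishes on the conductors. The parameters are

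$$R=\frac{4\epsilon_0^2V^2}{\sigma_s\mu_s},\qquad P=\frac{\mu_s\tau_0}{\rho_sr_o^2},\qquad \Omega=\omega\tau_0,\qquad \mathsf{Re}=\frac\Omega P .$$

We allow $P=\infty$. In the notation of Ref. [1], $R=4\mathcal R$ and $\Omega=2\tilde\omega/(1-\eta)$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(\mathcal D)$, and set $\|g\|_\alpha=\|\Lambda^\alpha g\|$. The angular mean of $g$ is $\bar g$, and $\tilde g=g-\bar g$. The sign $\lesssim$ hides constants that depend only on the conductors and on the margin $\kappa$ in Eq. (7). We use $\|g\|_{L^4}\lesssim\|g\|_{1/2}$ and the trace bounds

$$[g]:=\sup_r\|g(r,\cdot)\|_{L^2(d\theta)}\lesssim\min\{\|g\|^{1/2}\|g\|_1^{1/2},\ \|g\|_{3/4}\}.$$

The electrostatics enters through the Dirichlet principle,

$$\langle Q,KQ\rangle=\sup_\chi\Big\{2\langle Q,\chi|_{z=0}\rangle-\tfrac12\int|\nabla_3\chi|^2\Big\}.$$

Restricting $\chi$ to the slot lowers the supremum, and discarding the energy outside the slot raises it. Separation of variables gives

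$$\Lambda^{-1}\tanh h\Lambda\le K\le\Lambda^{-1}\coth h\Lambda. \tag{3}$$

Hence $K=\Lambda^{-1}+B$, where $B$ is symmetric and

$$|\langle Bq,g\rangle|\le\|\beta(\Lambda)^{1/2}q\|\,\|\beta(\Lambda)^{1/2}g\|,\qquad \beta(k)=\frac{2}{k(e^{2hk}-1)}.$$

In particular, $B$ is bounded between any two of the norms $\|\cdot\|_\alpha$. Both $k^3\beta$ and $\beta/k$ decrease for $hk\ge1$, so

$$|\langle\Lambda^2Bq,g\rangle|\le\frac{2}{e^2-1}\|q\|_{1/2}\|g\|_{1/2}.$$

The charge relaxation operator $A=-\Delta K=\Lambda+\Lambda^2B$ therefore satisfies

$$\Re\langle Aq,q\rangle\ge\tfrac23\|q\|_{1/2}^2,\qquad|\langle Aq,g\rangle|\le\tfrac43\|q\|_{1/2}\|g\|_{1/2}. \tag{4}$$

The conduction state is

$$v=\Omega U,\quad U=rf(r)e_\theta,\quad f=\frac{\eta^2(r^{-2}-1)}{1-\eta^2},\quad \Psi=\psi_0=\frac{\ln r}{\ln\eta},\quad Q=q_0=K^{-1}(\psi_0-\Phi).$$

The difference $\psi_0-\Phi$ extends harmonically into the slot and vanishes on its walls, so all its norms $\|\cdot\|_\alpha$ are finite. The same holds for $q_0=\Lambda(\psi_0-\Phi-Bq_0)$. Thus $q_0(r)$ is smooth and vanishes at both edges.

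We assume $q_0\not\equiv0$. This is automatic if the apparatus is symmetric about $z=0$ and the space around the film reaches radii $r<\eta$. In that case $q_0\equiv0$ would force the potential, by unique continuation, to equal $\ln r/\ln\eta>1$ there.

Writing $v=\Omega U+u$, $Q=q_0+q$ and $Lu=U\cdot\nabla u+u\cdot\nabla U$, we obtain

$$P^{-1}(\partial_tu+u\cdot\nabla u)+\mathsf{Re}\,Lu=\Delta u-\nabla p+RF,\qquad F=(q_0'Kq-\psi_0'q)e_r-q\nabla Kq, \tag{5}$$

$$\partial_tq+\Omega f\partial_\theta q+u\cdot\nabla q+Aq=-q_0'u_r. \tag{6}$$

We require the Couette flow itself to be energy stable [11]:

$$\mathsf{Re}\le(1-\kappa)\mathsf{Re}_E,\qquad \mathsf{Re}_E^{-1}=\sup_u\frac{-\langle Lu,u\rangle}{\|\nabla u\|^2},\qquad 0<\kappa<1. \tag{7}$$

The strain rate of $U$ is at most $(1-\eta^2)^{-1}$, so $\mathsf{Re}_E\ge(1-\eta^2)k_1^2$. At $\eta=0.8$ this admits gap Reynolds numbers $\eta(1-\eta)\mathsf{Re}$ up to about 14. With the material constants of Ref. [3], the fastest rotation in Ref. [1] corresponds to about 0.3. Strong shear in our sense means rotation that is fast compared with charge relaxation, which under (7) requires large $P$.

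The base state is invariant under rotations, and the observed pattern breaks this symmetry by traveling around the annulus. We call a solution a *rotating wave* if its polar components depend only on $r$ and $\theta-\Omega ct$, with $u\ne0$, $u\in H^2$ and $\|q\|_{1/2}<\infty$. Its speed $c$, mode number, amplitude and stability are unrestricted. Let $R_-$ be the infimum of the values of $R$ at which a rotating wave exists. Let $R_+$ be the infimum of those at which the conduction state has a growing linear mode.

Our result is the following. *There are positive constants $c_1,C_1,\Omega_0$, depending only on the conductors and on $\kappa$, such that for all $\Omega\ge\Omega_0$ and all $P$ satisfying (7),*

$$c_1\Omega\le R_-\le R_+\le C_1\Omega. \tag{8}$$

*Moreover, every regular solution converges exponentially in $L^2$ to the conduction state if*

$$R\le c_1\Omega^{4/7}. \tag{9}$$

As usual in energy stability theory, the last statement concerns solutions defined for all $t\ge0$. By regular we mean that $u$ is continuous in time with values in $H^2$, that $q$ is continuous with values in $H^1_0\cap L^\infty$, and that their time derivatives are locally square integrable.

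We begin the proof with the energy balances. Set

$$a=\|\nabla u\|,\qquad b=\|q\|_{1/2},\qquad X=\|\tilde q\|_{-3/4}.$$

Since $u_r$ has zero angular mean, Eqs. (4)–(7) give

$$\frac1{2P}\frac{d}{dt}\|u\|^2+\kappa a^2\le R\langle F,u\rangle,\qquad\frac12\frac d{dt}\|q\|^2+\frac23b^2\le CaX. \tag{10}$$

The linear part of $\langle F,u\rangle$ is $\langle\tilde q,K(q_0'u_r)-\psi_0'u_r\rangle$, which is $O(aX)$. In the quadratic part, $\bar q\nabla K\bar q$ is a gradient and does no work. The remaining terms are $\tilde q\nabla Kq$ and $\bar q\nabla K\tilde q$. Using $\|\nabla Kq\|_{L^4}\lesssim b$ and Hölder's inequality, we find

$$|\langle F,u\rangle|\lesssim a\,(X+b\|\tilde q\|). \tag{11}$$

The shear acts through the following critical-layer estimate. *Let $c$ be real, let $0<\delta\le1$, and suppose $(f-c)w=s+\Gamma_1+\Gamma_2$. Then*

$$\|w\|_{-3/4}+\delta^{1/2}\|w\|\lesssim\Xi:=\|s\|_1+\delta\|w\|_{1/2}+\delta^{-1}\|\Gamma_1\|_{-1/2}+\delta^{-3/2}\|\Gamma_2\|_{-1}. \tag{12}$$

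To prove this, put

$$m_\delta=\frac{f-c}{(f-c)^2+\delta^2},\qquad e_\delta=\frac{\delta^2}{(f-c)^2+\delta^2},$$

so that $w=e_\delta w+m_\delta(s+\Gamma_1+\Gamma_2)$. Because $|f'|$ is bounded below, the $L^2(dr)$ norms of $e_\delta$, $m_\delta$ and $m_\delta'$ are $O(\delta^{1/2})$, $O(\delta^{-1/2})$ and $O(\delta^{-3/2})$. Also $|m_\delta|\le\delta^{-1}$. With $N(g)=[g]+\delta^{1/2}\|g\|_1$, it follows that

$$\|m_\delta g\|\lesssim\delta^{-1/2}N(g),\qquad\|m_\delta g\|_1\lesssim\delta^{-3/2}N(g),\qquad\|m_\delta g\|_{1/2}\lesssim\delta^{-1}N(g),$$

where the last bound interpolates the first two. Consequently

$$|\langle w,g\rangle|\lesssim\delta^{1/2}[g]\,\|w\|+N(g)\,\Xi+|\langle m_\delta s,g\rangle|. \tag{13}$$

Let $\Pi$ be the spectral projection onto $\Lambda\le\varepsilon/\delta$, with $\varepsilon\le1$, and take $g=\Pi w$. Then $[g]\lesssim(\varepsilon/\delta)^{1/2}\|g\|$, $N(g)\lesssim\delta^{-1/2}\|g\|$ and $\|m_\delta s\|\lesssim\delta^{-1/2}\|s\|_1$. Equation (13) yields

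$$\|\Pi w\|\lesssim\varepsilon^{1/2}\|w\|+\delta^{-1/2}\Xi.$$

We also have $\|w-\Pi w\|\le(\delta/\varepsilon)^{1/2}\|w\|_{1/2}$. Fixing $\varepsilon$ small proves $\delta^{1/2}\|w\|\lesssim\Xi$, and hence $\|w-\Pi w\|_{-3/4}\lesssim\delta^{3/4}\|w\|\lesssim\Xi$.

Now take any $g=\Pi g$ with $\|g\|_{3/4}=1$, so that $N(g)\lesssim1$. In the variable $y=f(r)$,

$$\langle m_\delta s,g\rangle=\int_0^1\frac{(y-c)\,j(y)}{(y-c)^2+\delta^2}\,dy,\qquad j=\frac r{|f'|}\int s\,g^*\,d\theta .$$

By the Sobolev embedding in $r$, the function $j$, extended by zero, has $C^{1/4}(\mathbb R)$ norm $O(\|s\|_1)$. The kernel is odd about $y=c$, so on $|y-c|\le1$ we may replace $j(y)$ by $j(y)-j(c)$. Outside that interval the kernel is bounded by one. The integral is therefore $O(\|s\|_1)$, uniformly in $\delta$ and $c$. Equation (13) gives $\|\Pi w\|_{-3/4}\lesssim\Xi$, which completes the proof of (12).

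Consider now a rotating wave. The time derivatives in (10) vanish, so

$$b^2\lesssim aX,\qquad a\lesssim R\,(X+b\|\tilde q\|). \tag{14}$$

In the frame of the wave, the velocity is $W=\Omega r(f-c)e_\theta+u$, and the charge equation is $W\cdot\nabla Q+Aq=0$. By interpolation, $W\cdot\nabla$ is a bounded skew form in the norm $\|\cdot\|_{1/2}$. Let $G\in H^1_0$ satisfy $W\cdot\nabla G=0$. Testing with $Q-G$ gives $\langle Aq,q\rangle=\langle Aq,G-q_0\rangle$, and so

$$b\le2\|G-q_0\|_{1/2}. \tag{15}$$

The choice $G=0$ shows that $b\lesssim1$. Then (14) gives $a\lesssim R$.

A better choice of $G$ will give

$$b^2\lesssim a/\Omega. \tag{16}$$

Set $\ell^2=C_2a/\Omega$, where $C_2$ is a large fixed constant. We may suppose that $\ell$ is small, since otherwise (16) follows from $b\lesssim1$. The stream function of $W$ is $\Omega H(r)+\phi$, where $H'=r(f-c)$ and $\phi$ is the stream function of $u$, taken to vanish at $r=1$. Both $\|\phi\|_{L^\infty}$ and $[\nabla\phi]$ are $O(a)$. Let $r_c\in[\eta,1]$ minimize $|f-c|$, and let $\rho(r)$ be the distance to the set $\{\eta,r_c,1\}$. Then $|f-c|\gtrsim\rho$.

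Where $\rho(r)\ge\ell$, the function $H$ is monotone on $[r-\rho/2,r+\rho/2]$, with slope of size at least a constant times $\rho$. For $C_2$ large, this interval contains a unique solution $Y(r,\theta)$ of

$$H(Y)=H(r)+\phi/\Omega,$$

and $|Y-r|\le\ell^2/2\rho$. Differentiating, we obtain

$$|\nabla Y-e_r|=\frac{|(H'(r)-H'(Y))e_r+\nabla\phi/\Omega|}{|H'(Y)|}\lesssim\frac{\ell^2}{\rho^2}+\frac{|\nabla\phi|}{\Omega\rho}. \tag{17}$$

The bound is uniform in $c$, because $H'(r)-H'(Y)=(r-Y)(f(Y)-c)+r(f(r)-f(Y))$.

Next flatten $q_0$ near the three points with cutoffs of width comparable to $\ell$. Use the value $q_0(r_c)$ near $r_c$, and the value zero near the edges. If $r_c$ is within $12\ell$ of an edge, use zero there as well. The resulting profile $q_\ell(r)$ is constant on each component of $\{\rho\le3\ell\}$ and equals $q_0$ for $\rho\ge C\ell$. It satisfies

$$|q_\ell-q_0|\lesssim\ell,\qquad|q_\ell'|\lesssim1,\qquad|q_\ell''|\lesssim1/\rho.$$

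Define $G=q_\ell(Y)$ where $\rho\ge\ell$, and $G=q_\ell(r)$ where $\rho\le2\ell$. The definitions agree on the overlap. The function $G$ vanishes near the edges and is locally a function of the stream function, so it is admissible in (15).

On $\{\rho\ge\ell\}$ we have $|G-q_\ell|\lesssim\ell^2/\rho$, and $|\nabla(G-q_\ell)|$ is bounded by a constant times the right side of (17). Elsewhere $G=q_\ell$. Integrating, and adding the contribution of $q_\ell-q_0$, gives

$$\|G-q_0\|\lesssim\ell^{3/2},\qquad\|G-q_0\|_1\lesssim\ell^{1/2}.$$

Hence $\|G-q_0\|_{1/2}\lesssim\ell$, and (16) follows.

We also need to bound the nonlinear transport. Let $Z=\partial_\theta^{-1}\tilde g$, with zero angular mean. At each radius,

$$\sup_\theta|Z|\lesssim\|g\|_{L^2(d\theta)},\qquad\sup_\theta|\nabla Z|\lesssim\|\nabla g\|_{L^2(d\theta)}.$$

Since $[u]\lesssim a$, the form $\langle u\cdot\nabla q,Z\rangle=-\langle q,u\cdot\nabla Z\rangle$ is bounded by constant multiples of both $a\|q\|_1\|g\|$ and $a\|q\|\|g\|_1$. Interpolation gives

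$$|\langle u\cdot\nabla q,Z\rangle|\lesssim ab\,\|g\|_{1/2}. \tag{18}$$

Integrating the charge equation in $\theta$ puts it in the form $(f-c)\tilde q=s+\Gamma_1$. By (4) and (18),

$$\|s\|_1\lesssim a/\Omega,\qquad\|\Gamma_1\|_{-1/2}\lesssim(1+a)b/\Omega.$$

Suppose that $R\le c_1\Omega$ and $\Omega\ge2$, and choose $\delta^2=(1+a)/\Omega$. Since $a\lesssim R$, we have $\delta\le1$ for small $c_1$. Estimate (12) gives

$$X+\delta^{1/2}\|\tilde q\|\lesssim\xi:=a/\Omega+\delta b.$$

The two bounds on $b$, Eqs. (14) and (16), now combine:

$$\delta^2b^2=\frac{b^2}\Omega+\frac{ab^2}\Omega\lesssim\frac{aX}\Omega+\frac{a^2}{\Omega^2}\lesssim\frac a\Omega\,\xi.$$

Thus $\xi^2\lesssim(a/\Omega)\xi$, or $\xi\lesssim a/\Omega$. It follows that

$$X\lesssim a/\Omega,\qquad b\|\tilde q\|\lesssim\delta^{-3/2}(a/\Omega)^2\le a/\Omega.$$

Equation (14) becomes $a\lesssim(R/\Omega)a$. For small $c_1$ this forces $u=0$, which proves $R_-\ge c_1\Omega$.

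We turn to the upper bound in (8). Consider linear modes proportional to $e^{im\theta+\Omega\lambda t}$, with $m\ne0$ and $\Re\lambda\ge0$. Let $\mathbb P$ be the projection onto solenoidal fields and $S=-\mathbb P\Delta$ the Stokes operator. Eliminating $q$ gives $u=(R/\Omega)T(\lambda)u$, where

$$
\begin{aligned}
T(\lambda)&=\big(S+\mathsf{Re}\,(\lambda+\mathbb PL)\big)^{-1}M(\lambda),\\
M(\lambda)u&=\mathbb P\big[e_r(\psi_0'-q_0'K)(\lambda+imf+A/\Omega)^{-1}q_0'u_r\big].
\end{aligned}\tag{19}
$$

The inverses exist by (4) and (7). For fixed $m$, the operator $L$ is bounded on $L^2$. The map $u\mapsto u_r=-im\phi/r$ is compact, because $\phi$ has one more derivative than $u$.

For $\Re\lambda>0$, the resolvent in $M$ has norm at most $1/\Re\lambda$. It converges strongly to $(\lambda+imf)^{-1}$ as $\Omega\to\infty$, as one checks on smooth compactly supported functions. By compactness, $M(\lambda)$ converges in norm, locally uniformly, to a limit $M_\infty(\lambda)$. As $|\lambda|\to\infty$, $\lambda M_\infty(\lambda)$ tends to a compact self-adjoint operator $M_0$, with

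$$\langle M_0u,u\rangle=\int\psi_0'q_0'|u_r|^2-\langle K(q_0'u_r),q_0'u_r\rangle.$$

Since $q_0\not\equiv0$ vanishes at both edges, $\psi_0'q_0'$ is bounded below by a positive number on some interval. Take $\phi$ supported there. On mode $m$ we have $\Lambda\ge|m|$, so (3) gives $K\lesssim1/|m|$. The form is therefore positive on this field for large $m$, which we now fix. Both $M_0$ and $S^{-1}M_0$ then have a positive eigenvalue.

Set $\Omega=\infty$ in $M$ and put $\lambda=n\zeta$. Take $R/\Omega=\mathsf{Re}\,n^2$ if $\mathsf{Re}>0$, and $R/\Omega=n$ if $\mathsf{Re}=0$. As $n\to\infty$, the operator $(R/\Omega)T$ converges in norm, locally uniformly in $\Re\zeta>0$, to

$$M_0/\zeta^2\qquad\text{or}\qquad S^{-1}M_0/\zeta,$$

respectively. In the first case we use the strong convergence of $\mathsf{Re}\,n\,(S+\mathsf{Re}(n\zeta+\mathbb PL))^{-1}$ to $1/\zeta$, together with the compactness of $M_0$.

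In either case, the identity minus the limit is singular at an isolated point $\zeta>0$. Such a singularity persists under uniformly small analytic perturbations on a surrounding disc. Otherwise the maximum principle would bound the inverse at the center by its values on the circle. We apply this first to fix a large $n$, and then to pass to large finite $\Omega$ and nearby values of $\mathsf{Re}$. Finitely many such neighborhoods cover $[0,(1-\kappa)\mathsf{Re}_E]$. This proves $R_+\le C_1\Omega$ for $\Omega\ge\Omega_0$.

To prove $R_-\le R_+$, we show that instability produces rotating waves without any assumption of simplicity or transversality. For a linear mode with $\Re\lambda\ge0$, Eq. (10) gives $a\lesssim RX$ and $b^2\lesssim aX$. This excludes $m=0$. Using $X\le|m|^{-5/4}b$, and pairing the charge equation with $q$, we obtain

$$|m|^{5/2}\lesssim R,\qquad|\lambda|\lesssim|m|+R/\Omega. \tag{20}$$

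Fix $m$, and let $E$ be the set of $R\ge0$ for which two eigenvalues, possibly equal, satisfy $\lambda_j+\lambda_k^*=0$. This set contains every $R$ with a neutral mode. One member of such a pair has $\Re\lambda\ge0$, so (20) confines both to a disc, locally uniformly in $R$. The linearized operator has compact resolvent and depends on $R$ through a bounded affine term. Near any given $R$, we may enlarge the disc so that no eigenvalue lies on its boundary. The product $\prod_{j,k}(\lambda_j+\lambda_k^*)$ over the enclosed eigenvalues is then real analytic in $R$ and vanishes exactly on $E$. The accumulation points of $E$ therefore form an open and closed subset of $[0,\infty)$. By (20) this subset omits $R=0$, so $E$ is discrete.

Choose $R_2\notin E$ at which mode $m$ is unstable. Such values exist arbitrarily close to $R_+$ for suitable $m$. By the operator argument principle [12], $I-(R_2/\Omega)T(\lambda)$ has nonzero winding number around a large half-disc in $\Re\lambda\ge0$. By (20), the operator stays invertible on the semicircle as $R$ decreases to zero, where it becomes the identity.

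Put $\lambda=-imc$ on the diameter. The winding number around the rectangle $0\le R\le R_2$, $|c|\le C$ is then nonzero. Counting all modes, this rectangle contains only finitely many singular points. At least one of them has nonzero local winding number in mode $m$.

We use Ize's bifurcation theorem [13] in the following form. Let $\mathcal T(\nu,\cdot)$, $\nu\in\mathbb R^2$, be a continuous family of compact $C^1$ maps of a Hilbert space that fix zero and commute with an isometric circle action. Suppose that $I-D\mathcal T(\nu,0)$ is invertible in a punctured neighborhood of $\nu_*$, and is invertible on invariant vectors at $\nu_*$. If its winding number around $\nu_*$ is nonzero on some Fourier mode, then nonzero fixed points bifurcate from $(\nu_*,0)$.

Here $\nu=(R,c)$, and the space consists of solenoidal fields in $H^{3/2}\cap H^1_0$. Given $u$ and $c$, the steady charge equation has a unique solution with $\|q\|_{1/2}<\infty$, by (4) and the Lax–Milgram theorem. This solution depends smoothly on $u$ and $c$. Define

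$$\mathcal T=\big(S+\mathsf{Re}\,\mathbb P(L-c\,\partial_\theta)\big)^{-1}\mathbb P\big(RF-P^{-1}u\cdot\nabla u\big),$$

where $\partial_\theta$ acts on polar components. Both $F$ and $u\cdot\nabla u$ lie in $L^2$, so $\mathcal T$ takes values in $H^2$ and is compact. Its linearization is $(R/\Omega)T(-imc)$ on mode $m$ and zero on axisymmetric fields. Ize's theorem supplies rotating waves with $R<R_2$. This completes the proof of (8).

It remains to treat arbitrary time-dependent solutions. The total charge obeys

$$\partial_tQ+v\cdot\nabla Q+\Lambda Q=Aq_0-\Lambda^2BQ.$$

Testing with $Q$ and using (4) shows that $\|Q\|\lesssim1$ after a finite time. Since $B$ is smoothing, the right side is then bounded pointwise. We have

$$\Lambda=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{\tau\Delta})\,\tau^{-3/2}\,d\tau.$$

On every $L^p$, the Dirichlet heat semigroup has norm at most one, and at most $1/2$ beyond a time independent of $p$. Hence $\langle\Lambda Q,|Q|^{p-2}Q\rangle\gtrsim\|Q\|_{L^p}^p$, uniformly in $p$. Testing with $|Q|^{p-2}Q$ and letting $p\to\infty$ gives

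$$\|q\|_{L^\infty}\lesssim1 \tag{21}$$

after a further finite time, which we take as $t=0$.

With (21), we can improve (11) by using the Maxwell stress. Let $\chi=e^{-z\Lambda}\Lambda^{-1}q$, which is harmonic in $\mathcal D\times(0,\infty)$. Differentiating $\int_{\mathcal D}(\partial_z\chi)\,u\cdot\nabla\chi$ in $z$ and integrating by parts yields

$$\int_{\mathcal D}q\,u\cdot\nabla\Lambda^{-1}q=\int_0^\infty\!\!\int_{\mathcal D}\partial_iu_j\,\partial_i\chi\,\partial_j\chi\;dx\,dz .$$

The term containing $\bar\chi$ twice vanishes, by the same identity applied to $\bar q$. The integral is therefore bounded by a constant times

$$a\int_0^\infty\|\nabla\chi\|_{L^\infty}\|\nabla\tilde\chi\|\,dz.$$

The spectral theorem gives $\|\nabla\tilde\chi\|\lesssim z^{-3/4}e^{-k_1z/2}X$. For the other factor, write

$$\chi=\pi^{-1/2}\int_0^\infty\tau^{-1/2}e^{-z^2/4\tau}e^{\tau\Delta}q\,d\tau.$$

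The standard bound $\|\nabla e^{\tau\Delta}q\|_{L^\infty}\lesssim\tau^{-1/2}e^{-c_0\tau}\|q\|_{L^\infty}$, with $c_0>0$ [14], gives $\|\nabla\chi\|_{L^\infty}\lesssim1+|\ln z|$. The $z$ integral thus converges and is $O(X)$. The terms $\langle\tilde q,u\cdot\nabla Bq\rangle$ and $\langle\bar q,u\cdot\nabla B\tilde q\rangle$ are also $O(aX)$, since $B$ is smoothing. We conclude that

$$|\langle F,u\rangle|\lesssim aX. \tag{22}$$

Fix $t_0\ge1$ and set $\vartheta(t)=\min(t,1)\,e^{-\gamma|t-t_0|}$ for $t\ge0$, with $\vartheta=0$ for $t<0$. Let $\mathbf a,\mathbf b,\mathbf X$ be the $L^2(dt)$ norms of $\vartheta a,\vartheta b,\vartheta X$. By (21), $\mathbf X$ is finite. Let $\mathcal E$ denote any quantity bounded by $C'e^{-\gamma t_0}$, where $C'$ may depend on the solution and the parameters but not on $t_0$.

For $t>1$ we have $|\vartheta'|\le\gamma\vartheta$, and on $[0,1]$ the derivative is of size $\mathcal E$. Also $P^{-1}\le\mathsf{Re}_E$. Multiply (10) by $\vartheta^2$, use (22), and integrate. For a small fixed $\gamma$, Poincaré's inequality absorbs the terms containing $\vartheta'$ for $t>1$. With $R_1=\max(R,1)$, we obtain

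$$\mathbf a\lesssim R_1\mathbf X+\mathcal E,\qquad\mathbf b\lesssim R_1^{1/2}\mathbf X+\mathcal E. \tag{23}$$

The nonaxisymmetric charge satisfies

$$(\partial_t+\Omega f\partial_\theta)(\vartheta\tilde q)=-\vartheta q_0'u_r+(\vartheta'\tilde q-\vartheta A\tilde q)-\vartheta\,\widetilde{\nabla\cdot(uq)}.$$

Take Fourier transforms in $t$ and $\theta$, and divide by $im\Omega$. At each frequency and mode number, the equation has the form required for (12), with the three terms on the right giving $s$, $\Gamma_1$ and $\Gamma_2$. By (21), $\|\nabla\cdot(uq)\|_{-1}\lesssim a$. Since (12) is uniform in $c$, Plancherel's theorem gives

$$\mathbf X\lesssim\frac{\mathbf a}\Omega+\delta\mathbf b+\frac{\mathbf b}{\delta\Omega}+\frac{\mathbf a}{\delta^{3/2}\Omega}+\mathcal E.$$

Choose $\delta=\varepsilon R_1^{-1/2}$ and insert (23):

$$\mathbf X\lesssim\big(\varepsilon+\varepsilon^{-3/2}R_1^{7/4}/\Omega\big)\mathbf X+\mathcal E.$$

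First fix $\varepsilon$ small. Under (9), with $c_1$ small and $\Omega_0$ large, the first term on the right can be absorbed. Thus $\mathbf X$, $\mathbf a$ and $\mathbf b$ are all of size $\mathcal E$, and

$$\int_{t_0}^{t_0+1}(a^2+b^2)\,dt\le C'e^{-2\gamma t_0}.$$

Integrating (10) forward from a time in this interval at which $a^2+b^2$ is no larger than its mean shows that $\|u\|+\|q\|=O(e^{-\gamma t})$. When $P=\infty$, the decay of $u$ follows from $a\lesssim RX$. This proves global stability under (9).

In summary, we have shown that strong shear raises both the linear threshold and the finite-amplitude threshold for traveling patterns in proportion to the rotation rate. In the variables of Ref. [1], $1+\tilde\epsilon_+$ and $1+\tilde\epsilon_-$ lie between constant multiples of $\tilde\omega$, provided the pattern at the lower end of the loop rotates rigidly. The ratio $V_c^+/V_c^-$ then remains bounded. Modulated or chaotic convection cannot persist below a voltage of order $\omega^{2/7}$.

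We have not evaluated the constants, and our bounds do not decide whether the primary bifurcation is subcritical. The proof also does not cover electrodes of zero thickness, for which we lack the estimate (4). It would be interesting to learn whether convection that does not rotate rigidly can survive in the range $\Omega^{4/7}\ll R\ll\Omega$.

---

[1] Z. A. Daya, V. B. Deyirmenjian, S. W. Morris, and J. R. de Bruyn, Phys. Rev. Lett. **80**, 964 (1998); arXiv:patt-sol/9710005.

[2] Z. A. Daya, V. B. Deyirmenjian, and S. W. Morris, Phys. Fluids **11**, 3613 (1999).

[3] Z. A. Daya, V. B. Deyirmenjian, and S. W. Morris, Phys. Rev. E **64**, 036212 (2001).

[4] P. Tsai, S. W. Morris, and Z. A. Daya, *Localized states in sheared electroconvection*, arXiv:0807.0752.

[5] G. M. Lewis, J. Jabbour, M. C. Pugh, and S. W. Morris, *Newton–Krylov continuation of amplitude-modulated rotating waves in sheared annular electroconvection* (2024).

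[6] P. Constantin, T. Elgindi, M. Ignatova, and V. Vicol, J. Nonlinear Sci. **27**, 197 (2017); arXiv:1512.00676.

[7] D. J. Benney and R. F. Bergeron, Stud. Appl. Math. **48**, 181 (1969); R. Haberman, Stud. Appl. Math. **51**, 139 (1972).

[8] G. K. Batchelor, J. Fluid Mech. **1**, 177 (1956); A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. **54**, 333 (1994).

[9] Q. Chen, T. Li, D. Wei, and Z. Zhang, Arch. Ration. Mech. Anal. **238**, 125 (2020).

[10] A. Kiselev and X. Xu, Arch. Ration. Mech. Anal. **222**, 1077 (2016); J. Bedrossian and S. He, SIAM J. Math. Anal. **49**, 4722 (2017).

[11] J. Serrin, Arch. Ration. Mech. Anal. **3**, 1 (1959).

[12] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).

[13] J. Ize, Trans. Amer. Math. Soc. **289**, 757 (1985); J. Ize and A. Vignoli, *Equivariant Degree Theory* (de Gruyter, Berlin, 2003).

[14] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems* (Birkhäuser, Basel, 1995).
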